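\documentclass[letterpaper,11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\CSP}{\#\mathrm{CSP}}
\newcommand{\EVAL}{\mathrm{EVAL}}

\begin{document}

\title{Weighted \#CSPs over Finite Fields:\\ One Symmetric Matrix Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that over every finite field other than $\FF_2$, and modulo every odd integer, each weighted counting Constraint Satisfaction Problem is equivalent to the partition function of a single symmetric matrix over the same ring. The reductions run in logarithmic space and preserve the answer exactly. Classifying modular partition functions has been viewed as a step toward a dichotomy for modular \#CSP. Our theorem shows that it is the entire problem.

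We also show that two equivalence relations are universal for counting modulo any odd integer, and that graph retractions are universal for languages with constants modulo any integer. For every odd prime $p$ we give a structure that is tractable modulo $p$ although it is reflexive, has no automorphism of order $p$, and has no Mal'tsev polymorphism. We do not prove the modular dichotomy itself.
\end{abstract}

\section{Introduction}

A weighted counting Constraint Satisfaction Problem, written $\CSP(\calF)$, is specified by a finite domain $D$ and a finite set $\calF$ of functions on $D$ with values in a commutative ring $R$. An instance applies these functions to tuples of variables. The task is to sum, over all assignments, the product of the resulting values. The best understood special case has a single symmetric binary function $\MM$. An instance is then an undirected graph $G$, and the sum is the \emph{partition function} $Z_\MM(G)$. We denote this problem by $\EVAL(\MM)$.

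In characteristic zero, the special case was always settled first and then used to settle the general one. Dyer and Greenhill \cite{DG} classified $0$-$1$ matrices, and Bulatov and Grohe \cite{BG} classified non-negative matrices. Real and complex matrices followed in \cite{GGJT,CCLgh}. For general languages, the unweighted dichotomy is due to Bulatov \cite{Bulatov} and to Dyer and Richerby \cite{DR}, the non-negative one to Cai, Chen and Lu \cite{CCL}, and the complex one to Cai and Chen \cite{CC}. Liu and Meng \cite{LM} recently proved the last criterion decidable. The balance criterion of \cite{CCL} shows the pattern well. A language is tractable exactly when all the matrices it generates pass the Bulatov--Grohe test.

Modular counting has so far followed the same route. The Boolean domain was classified by Faben \cite{Faben} and, with weights, by Guo, Huang, Lu and Xia \cite{GHLX}. Bulatov and Kazeminia \cite{BK22} classified $0$-$1$ matrices modulo a prime $p$, confirming a conjecture of Faben and Jerrum \cite{FJ}: once automorphisms of order $p$ have been removed, the tractable graphs are those of exact counting. They then began a study of general languages \cite{KB25,BK25}. For odd $p$, their classifications of three-element and conservative domains stop at the complexity of $\EVAL(\MM)$ over $\FF_p$, which they identify as the remaining difficulty. The natural next step would be to classify these matrices and then build the general theory on top of them.

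We show that this first step already contains the general theory. Call two problems \emph{strongly equivalent} if each instance of either one can be mapped, in logarithmic space, to an instance of the other with the same answer.

\begin{theo}[Main]\label{main}
Let $R$ be a finite field other than $\FF_2$, or let $R=\ZZ_k$ with $k\ge3$ odd. For every constraint language $\calF$ over $R$, there is a symmetric matrix $\MM$ over $R$ such that $\CSP(\calF)$ and $\EVAL(\MM)$ are strongly equivalent.
\end{theo}

For example, every counting CSP modulo $3$, on any domain and with any arities, is equivalent to the partition function modulo $3$ of one fixed signed graph. A dichotomy for symmetric matrices over $\FF_p$ is therefore equivalent to a dichotomy for all weighted \#CSPs over $\FF_p$. The field $\FF_2$ is a true exception (Section~\ref{sec:f2}).

The theorem has a consequence for unweighted languages. A structure is \emph{$p$-rigid} if it has no automorphism of order $p$.

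\begin{theo}\label{two}
Let $k\ge3$ be odd. Every \#CSP modulo $k$ is strongly equivalent to the \#CSP modulo $k$ of a finite set with two equivalence relations. If $k=p$ is prime, this structure can be chosen $p$-rigid.
\end{theo}

The two main simplifications in \cite{KB25} are to remove automorphisms of order $p$, and to \emph{refine} an instance by discarding values that a variable takes in no solution. Neither applies to the structures of Theorem~\ref{two}, since they are $p$-rigid and every constant assignment is a solution. Kazeminia and Bulatov report knowing no structure that stays $p$-rigid under refinement, is hard to count exactly, and is easy modulo $p$. We give one that does not even have a Mal'tsev polymorphism.

\begin{theo}\label{rigid}
For every odd prime $p$ there is a $p$-rigid structure, consisting of two equivalence relations, that has no Mal'tsev polymorphism and whose \#CSP modulo $p$ is in polynomial time.
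\end{theo}

Finally, the classification of graphs in \cite{BK22} cannot be extended to graphs with preassigned vertices without solving the general problem. This holds for every modulus, and it contrasts with exact counting, where preassigned vertices do not change the Dyer--Greenhill criterion.

\begin{theo}\label{ret}
Let $k\ge2$, and let $\Gamma$ be an unweighted language that contains every singleton unary relation. There is a graph $H$, possibly with loops, such that $\CSP(\Gamma)$ modulo $k$ is strongly equivalent to counting retractions to $H$ modulo $k$.
\end{theo}

The difficulty in Theorem~\ref{main} is the reduction from $\EVAL(\MM)$ back to $\CSP(\calF)$. It is easy to encode an instance as a graph whose vertices play the roles of variables and constraints. But the input of $\EVAL(\MM)$ is an arbitrary graph with no roles marked, and summing over the possible roles could make the problem harder. We use cancellation to prevent this. In finite characteristic, repeating a row of a matrix simulates a negative vertex weight. This lets a matrix impose any Boolean combination of modular conditions on the labels around a vertex. We choose the conditions so that \emph{every} graph has exactly one surviving labeling, and this labeling turns the graph into an instance of $\CSP(\calF)$.

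Several ingredients come from earlier work. Universality results of this kind originate with Feder and Vardi \cite{FV}, who reduced decision CSP to digraph homomorphism and to graph retraction, and our graphs elaborate their incidence encoding. Vertex weights that depend on the degree modulo an integer appear in \cite{GGJT,CCLgh}. The correspondence between matrices and pairs of equivalence relations is from \cite{BD,BG}. The closest modular result is the binarization of \cite{KB25}, which reduces a general structure to one with several binary relations. That paper also uses constants to break a $p$-fold symmetry, as we do in Theorem~\ref{ret}.

We stress what is not proved. We do not show that every modular \#CSP is tractable or hard. Our results determine what such a theorem must cover, and they rule out the criteria suggested by the graph case.

\section{Preliminaries}\label{sec:prelim}

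\subsection{Rings}

Let $R$ be a finite commutative ring with identity, of characteristic $k\ge2$. We identify $\ZZ_k$ with the subring generated by $1$, and we set $0^0=1$.

\begin{defi}\label{adm}
We call $R$ \emph{admissible} if there are an integer $m\ge2$ coprime to $k$ and an element $\zeta\in R$ such that $\zeta^m=1$ and
$$
\sum_{j=0}^{m-1}\zeta^{jn}=0\qquad\text{whenever } m\nmid n .
$$
\end{defi}

Every ring of odd characteristic is admissible, with $m=2$ and $\zeta=-1$. A field $\FF_q$ with $q>2$ is admissible, with $m=q-1$ and $\zeta$ a generator of $\FF_q^*$. We prove Theorem~\ref{main} for all admissible rings.

\subsection{Weighted \#CSPs and Partition Functions}

A \emph{language} is a finite set $\calF=\{f_1,\ldots,f_h\}$ of functions $f_i:D^{r_i}\to R$, where $h\ge1$, $r_i\ge1$ and $|D|\ge2$. An instance $I$ consists of variables $x_1,\ldots,x_n$ and a list of constraints $(f,i_1,\ldots,i_r)$, with repetitions allowed. Its value is
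$$
Z(I)=\sum_{x_1,\ldots,x_n\in D}\ \prod_{(f,i_1,\ldots,i_r)\in I}f(x_{i_1},\ldots,x_{i_r}).
$$
An unweighted language is the special case of $0$-$1$ functions, and counting modulo $k$ is the case $R=\ZZ_k$.

Graphs are undirected and may have loops and parallel edges, each of which is listed separately in the input. A loop contributes two edge-ends to its vertex. For a symmetric matrix $\MM$ with index set $P$, and a graph $G=(V,E)$,
$$
Z_\MM(G)=\sum_{\xi:V\to P}\ \prod_{uv\in E}M\big(\xi(u),\xi(v)\big).
$$
If some vertices are \emph{preassigned} elements of $P$, the sum ranges only over the maps $\xi$ that extend the preassignment. When $\MM$ is the adjacency matrix of a graph $H$, this variant is the problem of \emph{counting retractions} to $H$.

We use the fact that the connected components of an undirected graph can be computed in logarithmic space \cite{Reingold}. In particular, variables that are required to be equal can be identified in logarithmic space.

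\subsection{Automorphisms}

\begin{lemm}[\cite{FJ,KB25}]\label{fix}
Let $\sigma$ be an automorphism of prime order $p$ of a finite relational structure. Restricting the structure to the fixed points of $\sigma$ does not change the number of solutions of any instance modulo $p$.
\end{lemm}

Indeed, $\sigma$ acts on the solutions, and every orbit that is not a single solution has size $p$.

A \emph{Mal'tsev polymorphism} is a ternary operation $\mu$ that preserves all the relations and satisfies $\mu(x,y,y)=\mu(y,y,x)=x$. Exact counting is \#P-hard for every structure without one \cite{BD}.

\section{Universality of a Single Matrix}\label{sec:univ}

Fix an admissible ring $R$, the pair $(m,\zeta)$ of Definition~\ref{adm}, and a language $\calF$ over $R$. In Sections~\ref{sec:rules} and~\ref{sec:decode} we construct a matrix $\MM$ and prove the following lemma.

\begin{lemm}\label{decode}
There are a symmetric matrix $\MM$ over $R$ and a logarithmic-space map $G\mapsto I(G)$, from graphs to instances of $\CSP(\calF)$, such that $Z_\MM(G)=Z(I(G))$ for every graph $G$. Each entry of $\MM$ is zero, a power of $\zeta$, or a power of $\zeta$ times a value of a function in $\calF$.
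\end{lemm}

In Section~\ref{sec:encode} we show that every instance arises in this way.

\begin{lemm}\label{encode}
There is a logarithmic-space map $I\mapsto G(I)$ such that $I(G(I))$ equals $I$ up to renaming variables and reordering constraints. The graph $G(I)$ is bipartite and has no isolated vertices. If $m=2$, it is simple.
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{main}]
The two lemmas give $Z_\MM(G)=Z(I(G))$ for all $G$, and $Z(I)=Z_\MM(G(I))$ for all $I$.
\end{proof}

Taking $m=2$ and $\zeta=-1$ gives a more specific statement.

\begin{coro}
For odd $k\ge3$, every unweighted \#CSP modulo $k$ is strongly equivalent to $\EVAL(\MM)$ modulo $k$, for a symmetric matrix $\MM$ with entries in $\{0,1,-1\}$. The equivalence persists when the input graphs are required to be simple and bipartite.
\end{coro}

\subsection{Two Equivalence Relations}\label{sec:two}

Let $\MM$ be a symmetric matrix over $\ZZ_k$, and read its entries as integers in $\{0,\ldots,k-1\}$. Define
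$$
S_\MM=\big\{(u,v,i):1\le i\le M(u,v)\big\}.
$$
Let $\theta_1$ relate two triples when their first coordinates agree, and let $\theta_2$ relate them when their second coordinates agree.

\begin{lemm}\label{pair}
There is a logarithmic-space map from instances of $\CSP(\theta_1,\theta_2)$ to bipartite graphs without isolated vertices, under which the number of solutions equals $Z_\MM$. Conversely, given such a graph with its bipartition, a preimage can be computed in logarithmic space.
\end{lemm}

\begin{proof}
Given an instance, create a left vertex for each connected component of its $\theta_1$-constraints, and a right vertex for each connected component of its $\theta_2$-constraints. A variable in no $\theta_j$-constraint is a component by itself. Each variable becomes an edge joining its two components.

A solution chooses a first coordinate for each left vertex and a second coordinate for each right vertex. It then chooses a third coordinate for each variable. On an edge whose ends received $u$ and $v$, there are $M(u,v)$ such choices. So the number of solutions is $Z_\MM$ of the graph.

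Conversely, introduce a variable for each edge. Impose $\theta_1$ on edges with a common left end, and $\theta_2$ on edges with a common right end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Take $\MM$ from Lemma~\ref{decode}. The graphs of Lemma~\ref{encode} come with an explicit bipartition and have no isolated vertices. Composing with Lemma~\ref{pair} therefore gives reductions in both directions.

If $k=p$ is prime, apply Lemma~\ref{fix} until no automorphism of order $p$ remains. Equivalence relations restrict to equivalence relations, and all answers are unchanged modulo $p$. The final domain is not empty. Indeed, the construction in Section~\ref{sec:decode} gives $Z_\MM(G)=1$ when $G$ is a single edge.
\end{proof}

\subsection{The Field with Two Elements}\label{sec:f2}

A symmetric matrix over $\FF_2$ is a graph. The theorem of Bulatov and Kazeminia \cite{BK22} says that $\EVAL(\MM)$ is $\oplus$P-complete, unless every component of the $2$-rigid reduction of this graph is a complete graph with all loops, a complete bipartite graph, or an isolated vertex. A $2$-rigid graph of this form has no edges other than loops. So in the tractable case $\EVAL(\MM)$ is computable in logarithmic space.

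Now consider linear equations over $\FF_3$. A system has an odd number of solutions exactly when it is consistent. This \#CSP modulo $2$ is in polynomial time, and it is complete for $\mathrm{Mod}_3\mathrm{L}$ \cite{BDHM}. Hence Theorem~\ref{main} fails over $\FF_2$, unless $\mathrm{P}=\oplus\mathrm{P}$ or $\mathrm{L}=\mathrm{Mod}_3\mathrm{L}$.

\section{Local Rules}\label{sec:rules}

Let $C$ be a finite set of \emph{labels}. A labeling $\ell:V\to C$ of a graph gives each vertex $v$ a vector $\nn(v)\in\mathbb{N}^C$. Its entry $n_c(v)$ is the number of edge-ends at $v$ whose other end has label $c$. For $U\subseteq C$ we write $n(U)=\sum_{c\in U}n_c$.

\begin{defi}
A \emph{rule} is a function $\chi:\mathbb{N}^C\to\{0,1\}$ that is a Boolean combination of \emph{absence tests} ``$n(U)=0$'' and \emph{modular tests} ``$m\mid n(U)$''.
\end{defi}

A \emph{labeled system} consists of the following data:
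\begin{enumerate}
\item a rule $\chi_c$ and a finite set $X_c$ of \emph{values} for each label $c\in C$; and
\item a symmetric $R$-valued function $A$ on pairs of elements of $\{(c,x):c\in C,\ x\in X_c\}$.
\end{enumerate}
A labeling is \emph{consistent at $v$} if $\chi_{\ell(v)}(\nn(v))=1$, and \emph{consistent} if this holds at every vertex. Its \emph{weight} is
$$
W(\ell)=\sum_{(x_v)\in\prod_v X_{\ell(v)}}\ \prod_{uv\in E}A\big((\ell(u),x_u),(\ell(v),x_v)\big).
$$

\begin{lemm}\label{rules}
For every labeled system over an admissible ring there is a symmetric matrix $\MM$ such that, for every graph $G$,
$$
Z_\MM(G)=\sum_{\ell\ \mathrm{consistent}}W(\ell).
$$
Each entry of $\MM$ is zero or a power of $\zeta$ times a value of $A$. If the rules use only absence tests, the same holds over any finite ring, with each entry zero or a value of $A$.
\end{lemm}

\begin{proof}
Let $\Phi$ be the set of maps from $C$ to $\{0,1,\zeta,\ldots,\zeta^{m-1}\}$. If only absence tests occur, let $\Phi$ be the set of maps from $C$ to $\{0,1\}$. For $\varphi\in\Phi$ put $\varphi^{\nn}=\prod_{c}\varphi(c)^{n_c}$. The set $\Phi$ contains the constant map $1$ and is closed under pointwise products. So the $\ZZ_k$-linear combinations of the functions $\nn\mapsto\varphi^\nn$ form a ring with identity.

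This ring contains each test. The test $n(U)=0$ equals $\varphi^\nn$, where $\varphi$ is $0$ on $U$ and $1$ elsewhere. The test $m\mid n(U)$ equals $m^{-1}\sum_{j=0}^{m-1}\varphi_j^{\nn}$, where $\varphi_j$ is $\zeta^j$ on $U$ and $1$ elsewhere; here $m^{-1}\in\ZZ_k$. The ring therefore contains every rule, and we can write
\begin{equation}\label{expand}
\chi_c(\nn)=\sum_{\varphi\in\Phi}\lambda_{c,\varphi}\,\varphi^{\nn}
\end{equation}
with non-negative integers $\lambda_{c,\varphi}$.

Index $\MM$ by the tuples $(c,x,\varphi,i)$ with $x\in X_c$ and $1\le i\le\lambda_{c,\varphi}$, and set
\begin{equation}\label{matrix}
M\big((c,x,\varphi,i),(c',x',\varphi',i')\big)=\varphi(c')\,\varphi'(c)\,A\big((c,x),(c',x')\big).
\end{equation}
This matrix is symmetric. In the sum $Z_\MM(G)$, first fix the label and the value of every vertex. Assign the factor $\varphi(c')$ in (\ref{matrix}) to the end of the edge that carries $\varphi$. A vertex $v$ carrying $\varphi$ then collects the factor $\varphi^{\nn(v)}$ in total. The sums over $(\varphi,i)$ at different vertices are independent. By (\ref{expand}), the sum at $v$ equals $\chi_{\ell(v)}(\nn(v))$. Summing over the values and then over the labels proves the lemma.
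\end{proof}

The same computation applies when some vertices are preassigned. If $v$ is preassigned $(c,x,\varphi,i)$, then its label and value are fixed, and it contributes the factor $\varphi^{\nn(v)}$ in place of $\chi_c(\nn(v))$. We use this in Section~\ref{sec:ret}.

\section{Proof of Lemma~\ref{decode}}\label{sec:decode}

Let $r=\max_i r_i$. We use $s=r+1+h$ \emph{sorts}:
\begin{itemize}
\item sort $j\in[r]$ is \emph{position $j$}, with value set $D$;
\item sort $r+1$ is \emph{variable}, with value set $D$;
\item sort $r+1+i$, for $i\in[h]$, is \emph{constraint $f_i$}, with value set $D^{r_i}$.
\end{itemize}
Put $T=2s$. Every label has a \emph{rank} in $[T]\cup\{\infty\}$. There is one \emph{idle} label of each rank, and it has a single value. For each sort $\sigma$ there is also one \emph{active} label, of rank $2\sigma$, whose value set is that of $\sigma$.

Given a labeling, let $d_0(v)$ be the degree of $v$. For $j\in[T]$, let $d_j(v)$ be the number of edge-ends at $v$ whose other end has rank $j$. We require the following at each vertex $v$.
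\begin{enumerate}
\item[(R1)] The rank of $v$ is $1+j$, where $j$ is the least index in $\{0,\ldots,T-1\}$ with $m\nmid d_j(v)$. If there is no such index, the rank is $\infty$.
\item[(R2)] The vertex $v$ is active if and only if its rank $\rho$ is finite and even, and $d_j(v)>0$ for some even $j\in[T]$ with $j\ne\rho$.
\end{enumerate}
For each label, these requirements form a rule in the sense of Section~\ref{sec:rules}.

\begin{lemm}\label{unique}
Every graph has exactly one consistent labeling, and it can be computed in logarithmic space.
\end{lemm}

\begin{proof}
Let $L_1$ be the set of vertices whose degree is not divisible by $m$. For $1\le j<T$, let $L_{j+1}$ be the set of vertices outside $L_1\cup\cdots\cup L_j$ whose number of edge-ends leading to $L_j$ is not divisible by $m$.

By induction on $j$, condition (R1) forces the set of vertices of rank $j$ to be $L_j$. The remaining vertices must have rank $\infty$. Conversely, these ranks satisfy (R1). Once the ranks are known, (R2) determines which vertices are active. The computation has a constant number of rounds, each of which uses logarithmic space.
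\end{proof}

We now define $A$. It is symmetric, and it equals $1$ except in three cases.
\begin{enumerate}
\item[(A1)] Between an active position with value $a$ and an active variable with value $b$, it is $1$ if $a=b$, and $0$ otherwise.
\item[(A2)] Between an active position $j$ with value $a$ and an active constraint $f_i$ with value $\mathbf{t}$, where $j\le r_i$, it is $1$ if $t_j=a$, and $0$ otherwise.
\item[(A3)] Between an active constraint $f_i$ of rank $\rho$ with value $\mathbf{t}$, and the idle label of rank $\rho-1$, it is $f_i(\mathbf{t})$.
\end{enumerate}
Let $\MM$ be the matrix that Lemma~\ref{rules} gives for this system. Its entries have the form claimed in Lemma~\ref{decode}. By Lemma~\ref{unique}, $Z_\MM(G)=W(\ell)$, where $\ell$ is the consistent labeling of $G$.

We build the instance $I(G)$ from $\ell$ as follows.
\begin{enumerate}
\item Create one variable for each active vertex of a position sort or of the variable sort.
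\item For each active vertex $v$ of sort ``constraint $f_i$'' and rank $\rho$, create $r_i$ variables, one for each coordinate of its value. Apply $f_i$ to them $d_{\rho-1}(v)$ times.
\item For each edge of type (A1) or (A2), identify the two variables that it requires to be equal.
\end{enumerate}
An idle vertex has only one value. Every edge that is not of type (A1), (A2) or (A3) contributes $1$. The assignments of $I(G)$ correspond exactly to the choices of values that satisfy all edges of types (A1) and (A2). The weight of such a choice is the product over the edges of type (A3), and these edges are the constraints of $I(G)$. Thus
$$
Z(I(G))=W(\ell)=Z_\MM(G).
$$
The construction uses logarithmic space, so Lemma~\ref{decode} is proved.

When $G$ is a single edge, both of its vertices are idle of rank $1$. So $Z_\MM(G)=1$, as used in Section~\ref{sec:two}.

\section{Proof of Lemma~\ref{encode}}\label{sec:encode}

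Let $I$ be an instance. We first create the \emph{main vertices} of $G(I)$, each with an intended sort.

For each variable $x$ of $I$, create two vertices $x$ and $x'$ of the variable sort. For each constraint of $I$ with function $f_i$, create a vertex of sort ``constraint $f_i$''. A \emph{$j$-connector} from $u$ to $u'$ consists of $m$ new main vertices of sort ``position $j$''. Each of them is joined to $u$ by one edge and to $u'$ by $m-1$ parallel edges. We add
\begin{itemize}
\item a $1$-connector from $x$ to $x'$, for each variable $x$; and
\item a $j$-connector from each constraint vertex to the vertex $x$ of its $j$th variable, for each position $j$ of that constraint.
\end{itemize}

Next we give each main vertex $v$, of intended sort $\sigma$, its own \emph{tail}. This is a path
$$
w_1,w_2,\ldots,w_{2T+2}\qquad\text{with } w_{2\sigma}=v,
$$
whose other vertices are new. The vertices $w_j$ and $w_{j+1}$ are joined by one edge if $j$ is odd, and by $m-1$ edges if $j$ is even.

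This completes $G(I)$. Connector edges join position vertices to main vertices of other sorts, and the tails are disjoint paths. So $G(I)$ is bipartite, with an explicit bipartition. It has no isolated vertices, and it is simple when $m=2$.

We claim that on every tail, $w_j$ and $w_{2T+3-j}$ have rank $j$ for each $j\in[T]$, while $w_{T+1}$ and $w_{T+2}$ have rank $\infty$. By Lemma~\ref{unique}, it is enough to check that these ranks satisfy (R1).

Consider first the tail edges alone. The two ends of a tail have degree $1$, so they have rank $1$. Every other tail vertex has $m$ tail edges. For $2\le j\le T$, a vertex of claimed rank $j$ has $1$ or $m-1$ tail edges to rank $j-1$, and none to smaller ranks. The two middle vertices have no edges to ranks below $T$. So the tail edges give the claimed ranks.

The connector edges do not affect this check. A position vertex has $m$ connector edges, and they all lead to ranks larger than its own. A variable or constraint vertex receives $m$ or $m(m-1)$ edges from each of its connectors. All the edges from one connector lead to the same rank, so they change no $d_j$ modulo $m$. This proves the claim.

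In particular, a main vertex of intended sort $\sigma$ has rank $2\sigma$. It has a connector neighbor of a different even rank, so by (R2) it is active, with the intended sort. Any other vertex of finite even rank has only neighbors of odd or infinite rank, so it is idle.

A constraint vertex of rank $\rho$ has exactly one edge to rank $\rho-1$, namely the tail edge $w_{\rho-1}w_\rho$. It therefore yields exactly one constraint of $I(G(I))$. The identifications along the connectors merge the variables created for $x$, for $x'$, for the position vertices adjacent to $x$, and for all the constraint coordinates in which $x$ occurs. There are no other identifications. Hence $I(G(I))$ is a copy of $I$, and Lemma~\ref{encode} is proved.

\section{Proof of Theorem~\ref{ret}}\label{sec:ret}

Here $R=\ZZ_k$ need not be admissible. We use only absence tests, and preassigned vertices take over the role of the degrees.

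Let $\Gamma=\{\Theta_1,\ldots,\Theta_h\}$. Use the sorts of Section~\ref{sec:decode}, except that the value set of the $i$th constraint sort is now the relation $\Theta_i$ itself. The labels are the sorts $\sigma\in[s]$, a \emph{marker} $\sigma^*$ for each sort, and one idle label. The markers and the idle label have one value each. The rules are as follows.
\begin{itemize}
\item A vertex has label $\sigma$ if $\sigma$ is the least sort for which it has a neighbor labeled $\sigma^*$.
\item A vertex is idle if it has no neighbor with a marker label.
\item The rule of each marker is identically zero.
\end{itemize}
Let $A$ be given by (A1) and (A2), and let it be $1$ in all other cases.

In the expansion (\ref{expand}) of a marker's rule, we take $\lambda_{\sigma^*,\varphi}=k$ for the constant map $\varphi=1$, and $\lambda_{\sigma^*,\varphi}=0$ for all other $\varphi$. This represents the zero rule in $\ZZ_k$, and it ensures that each marker occurs in the index set. The matrix (\ref{matrix}) is now symmetric with entries in $\{0,1\}$. Let $H$ be the graph with this adjacency matrix.

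Let $G$ be a graph with some preassigned vertices. We use the remark after Lemma~\ref{rules}. A labeling contributes only if it is consistent at every vertex that is not preassigned, so none of these vertices can carry a marker. Their labels are then determined by their preassigned neighbors. Thus at most one labeling contributes, and it can be computed in logarithmic space.

Each preassigned vertex contributes a factor $\varphi^{\nn(v)}\in\{0,1\}$. If one of these factors is zero, we output a fixed instance with no solutions, namely one variable subject to two different singleton relations. Otherwise we build an instance as in Section~\ref{sec:decode}. We apply $\Theta_i$ once at each vertex of the $i$th constraint sort, and we impose the preassigned values with singleton relations. The number of its solutions is congruent modulo $k$ to the number of retractions.

Conversely, let $I$ be an instance of $\CSP(\Gamma)$. Create a vertex for each variable and for each constraint. For the $j$th coordinate of each constraint, create a position-$j$ vertex adjacent to that constraint and to the corresponding variable. For each sort $\sigma$, add a vertex preassigned an index with label $\sigma^*$, and join it to all the vertices of intended sort $\sigma$. Every vertex then receives its intended label. The preassigned vertices have $\varphi=1$, so they contribute $1$. The number of retractions is therefore congruent to $Z(I)$, and the theorem is proved.

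For a prime modulus, the assumption on singleton relations costs nothing up to polynomial-time Turing reductions. One first passes to a $p$-rigid structure by Lemma~\ref{fix}. Adding constants to a $p$-rigid structure does not change the complexity \cite{KB25}.

\section{Tractability Without Symmetry}\label{sec:easy}

By Theorem~\ref{main}, a classification of matrices over $\FF_p$ must account for every tractable language. We give two constructions that show what this involves.

\subsection{Proof of Theorem~\ref{rigid}}

Call $\MM$ \emph{$p$-rigid on both sides} if it is not preserved by any pair of order $p$ consisting of a row permutation and a column permutation.

\begin{lemm}\label{sub}
Let $p$ be an odd prime. Let $\BB$ be a symmetric $n\times n$ matrix over $\FF_p$, with $n\le p-1$, whose rows are nonzero and pairwise non-proportional. Then $\BB$ is a principal submatrix of a symmetric matrix $\MM$ such that $\MM$ has no zero row, $\MM$ is $p$-rigid on both sides, and $\EVAL(\MM)$ is computable in logarithmic space.
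\end{lemm}

\begin{proof}
Index $\BB$ by $c\in\{0,\ldots,n-1\}$. For $z\in\FF_p^*$, let $\lambda(c,z)\in\{1,\ldots,p-1\}$ represent $-z^{-c}$. Index $\MM$ by the triples $(c,z,i)$ with $1\le i\le\lambda(c,z)$, and set
$$
M\big((c,z,i),(c',z',i')\big)=z\,z'\,B(c,c').
$$
The indices $(c,1,1)$ give the submatrix $\BB$, and no row of $\MM$ is zero.

In $Z_\MM(G)$, fix the first coordinate of every vertex and sum over the other two. A vertex of degree $\delta$ with first coordinate $c$ contributes
$$
-\sum_{z\in\FF_p^*}z^{\delta-c}=
\begin{cases}1&\text{if }\delta\equiv c\pmod{p-1},\\ 0&\text{otherwise.}\end{cases}
$$
Let $c(v)\in\{0,\ldots,p-2\}$ be the degree of $v$ modulo $p-1$. Then $Z_\MM(G)=0$ if some $c(v)\ge n$. Otherwise
$$
Z_\MM(G)=\prod_{uv\in E}B\big(c(u),c(v)\big).
$$
This can be computed in logarithmic space.

Two rows of $\MM$ are proportional exactly when they have the same $c$. They are equal exactly when they have the same $(c,z)$. Suppose that a pair of permutations, of order dividing $p$, preserves $\MM$. Its row permutation permutes the $n<p$ classes of proportional rows, so it fixes each of them. Inside one such class it permutes the $p-1$ classes of equal rows, so it fixes each of those. Finally, each class of equal rows has fewer than $p$ elements. So the row permutation is the identity. The same argument applies to the columns.
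\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Apply Lemma~\ref{sub} to
$$
\BB=\begin{pmatrix}1&1\\1&0\end{pmatrix},
$$
and take the structure $(S_\MM;\theta_1,\theta_2)$ of Section~\ref{sec:two}. By Lemma~\ref{pair}, its \#CSP modulo $p$ is computable in logarithmic space.

An automorphism of this structure permutes the $\theta_1$-classes, which are the rows of $\MM$. It also permutes the $\theta_2$-classes, which are the columns. It preserves the sizes of their intersections, which are the entries of $\MM$. If its order divides $p$, then by Lemma~\ref{sub} it fixes every row and every column. Each intersection has fewer than $p$ elements, so the automorphism is the identity. The structure is therefore $p$-rigid.

Let $u_0,u_1$ be the indices of the submatrix $\BB$, and put
$$
x=(u_1,u_0,1),\qquad y=(u_0,u_0,1),\qquad z=(u_0,u_1,1).
$$
Then $x\mathrel{\theta_2}y$ and $y\mathrel{\theta_1}z$. A Mal'tsev polymorphism $\mu$ would give
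$$
\mu(x,y,z)\mathrel{\theta_1}\mu(x,y,y)=x\qquad\text{and}\qquad
\mu(x,y,z)\mathrel{\theta_2}\mu(y,y,z)=z .
$$
So $\mu(x,y,z)$ would lie in row $u_1$ and column $u_1$. This is impossible, because $M(u_1,u_1)=0$.
\end{proof}

\subsection{Conditional Constraints}

In the example above, the degree of a vertex decides which of its values survives. The answer to an arbitrary tractable problem can play the same role.

Let $\calF$ and $\calG$ be languages over $\FF_q$. A \emph{conditional instance} consists of instances $I_1,\ldots,I_t$ of $\CSP(\calF)$, each with at least one variable, and an instance $J$ of $\CSP(\calG)$. Every constraint of $J$ carries a tag $(i,b)$, where $i\in[t]$ and $b\in\{0,1\}$. A constraint tagged $(i,1)$ is kept if $Z(I_i)\ne0$, and a constraint tagged $(i,0)$ is kept if $Z(I_i)=0$. The value of the conditional instance is $Z(J')$, where $J'$ has the variables of $J$ and the kept constraints.

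\begin{theo}\label{cond}
There is a language $\calF\triangleright\calG$ over $\FF_q$ such that every conditional instance can be mapped, in logarithmic space, to an instance of $\CSP(\calF\triangleright\calG)$ with the same value. If $\CSP(\calF)$ and $\CSP(\calG)$ are in polynomial time, then so is $\CSP(\calF\triangleright\calG)$.
\end{theo}

\begin{proof}
Let $p$ be the characteristic and let $N=q-1$. Let $D$ and $D'$ be the domains of $\calF$ and $\calG$. Let $\widehat D$ be the disjoint union of $p+1$ \emph{parts}: $p$ copies of $D^N$ and one single point. The first copy of $D^N$ has \emph{bit} $1$, and all the other parts have bit $0$. The new domain is the disjoint union of $\widehat D$ and $D'$. The new language contains the following functions, each extended by zero outside its stated domain.
\begin{enumerate}
\item For each $f\in\calF$, a function $\widehat f$ on tuples that lie in a single part. On a copy of $D^N$ it is the product of the values of $f$ on the $N$ coordinates. On the single point it is $1$.
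\item The relation ``lie in the same part'' on $\widehat D$, and the unary relation $D'$.
\item For each $g\in\calG$ and $b\in\{0,1\}$, a function $g_b(x,\mathbf{y})$, where $x\in\widehat D$ and $\mathbf{y}$ is a tuple over $D'$. It equals $g(\mathbf{y})$ if $x$ has bit $b$, and $1$ otherwise.
\end{enumerate}

Consider any instance of this language. A variable that occurs in no constraint contributes the size of the domain as a factor. If some variable is required to lie in both $\widehat D$ and $D'$, the value is zero. Otherwise, group the $\widehat D$-variables into components connected by the constraints $\widehat f$ and ``same part''. Each component $Q$ defines an instance $I_Q$ of $\CSP(\calF)$.

In an assignment of nonzero weight, all the variables of $Q$ lie in one part. The remaining constraints depend on these variables only through the bit of that part. The total weights of the assignments to $Q$ with bit $1$ and with bit $0$ are, respectively,
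$$
Z(I_Q)^N\qquad\text{and}\qquad(p-1)Z(I_Q)^N+1=1-Z(I_Q)^N .
$$
These two weights are $(1,0)$ if $Z(I_Q)\ne0$, and $(0,1)$ if $Z(I_Q)=0$. So we may fix the bit of each component accordingly, and what remains is one instance of $\CSP(\calG)$. This proves the second statement.

For the first statement, replace each $f$ in $I_i$ by $\widehat f$. Require all the variables of $I_i$ to lie in the same part, and restrict the variables of $J$ to $D'$. Replace each constraint $g(\mathbf{y})$ tagged $(i,b)$ by $g_b(x,\mathbf{y})$, where $x$ is a variable of $I_i$. The computation above shows that the value is preserved.
\end{proof}

The construction can be iterated any fixed number of times. For a prime $\ell\ne p$, a linear system over $\FF_\ell$ has a number of solutions that is nonzero modulo $p$ exactly when it is consistent. By Theorems~\ref{main} and~\ref{cond}, a single tractable symmetric matrix over $\FF_3$ can therefore decide a system over $\FF_2$ whose equations are selected by the solvability of systems over $\FF_5$, whose equations are in turn selected by systems over $\FF_7$. Any dichotomy for partition functions over finite fields must place all such layered problems on its tractable side.

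\end{document}
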